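\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\I}{\mathrm{i}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\pp}{\bar{\mathbf p}}

\begin{document}

\title{A converse of the Euler--Poincar\'e Averaging Lemma\\
and the exact realization of alpha models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We first prove a converse of the Euler--Poincar\'e (EP) Averaging Lemma for
periodic flows. A smooth mean motion and pseudomomentum are the Generalized
Lagrangian Mean (GLM) of an ensemble of smooth solutions of the incompressible
Euler equations if and only if they obey Kelvin's circulation theorem and
conserve total momentum. The covariance of the displacement may also be
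prescribed, up to a constant isotropic tensor. The period of the realizations
is a multiple of the period of the mean, and equals it for short times. The
same criterion holds for barotropic fluids, for short times or for large sound
speed.

We then apply the converse to the alpha models, whose existing derivations use
an amplitude expansion and a Taylor hypothesis. Smooth Euler-alpha solutions
are shown to be exact GLM means of Euler solutions. The pseudomomentum is
$\alpha^2\Delta u$ and the root-mean-square fluctuation has the optimal order
$\alpha$. For short times the displacement covariance is exactly $\alpha^2$
times the identity. Holm's compressible alpha model can fail the criterion,
and it satisfies the criterion once one term is removed from its Lagrangian.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Lagrangian averaging \& the closure problem}

A model of a mean flow asserts that its solutions are averages of solutions of
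the unaveraged equations. This paper determines when that assertion can be
true for the Lagrangian mean of an ideal fluid.

\paragraph{The EP Averaging Lemma.}
The GLM theory of Andrews \& McIntyre [1978] averages the position of a parcel
at fixed label. Holm [2001, 2002] showed that this operation takes
Euler--Poincar\'e equations into Euler--Poincar\'e equations, so that the mean
flow has a Kelvin circulation theorem. Gilbert \& Vanneste [2018, 2025]
extended this structure to manifolds and to other definitions of the mean
flow. All these results give conditions that are {\it necessary} for a set of
fields to be a mean.

\paragraph{Alpha models.}
The GLM equations contain an undetermined field, the pseudomomentum $\pp$. The
Euler-alpha model of Holm, Marsden \& Ratiu [1998] corresponds to
$\pp=\alpha^2\Delta u$. Holm [2001] reached this model from GLM theory in two
steps. He truncated the averaged Lagrangian at second order in the
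displacement $\xi$, which gave the $g\ell m$ equations. He then assumed that
$\xi$ is frozen into the mean flow, with
$\overline{\xi\otimes\xi}=\alpha^2\,\mathrm{Id}$. The same steps gave a
compressible alpha model.

Marsden \& Shkoller [2003], Bhat et al.\ [2005], Oliver [2017] and Oliver \&
Vasylkevych [2019] refined this type of derivation. Soward \& Roberts [2008]
obtained different equations from a different variational principle. Each
derivation truncates an expansion and postulates a law of motion for $\xi$.
None shows that an ensemble of Euler solutions with the resulting mean exists,
and the review of Gilbert \& Vanneste [2025] classes such closures as
heuristic.

\paragraph{Approach and main results.}
We prove that the necessary conditions are sufficient.
\begin{quote}
{\bf Converse EP Averaging Lemma.} {\it Kelvin's theorem and conservation of
total momentum are the only restrictions that the incompressible Euler
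equations place on a periodic mean motion and its pseudomomentum.}
\end{quote}
The precise statement is Theorem \ref{T1}, which also treats barotropic fluids
and prescribes the covariance of $\xi$. Theorem \ref{T2} replaces the formal
passage from GLM to Euler-alpha by an identity at finite $\alpha$. Theorem
\ref{T3} applies the criterion to the compressible model.

The proof uses only steady Euler flows. A vortex with a rigidly rotating core
moves parcels at a chosen frequency. Relabeling moves this oscillation to a
chosen wavevector. A small change in the probabilities of an otherwise
symmetric ensemble then makes it appear in the mean.

\paragraph{Related ideas.}
The closest result in spirit that we know is that of Sz\'ekelyhidi \&
Wiedemann [2012], who showed that every measure-valued solution of the
incompressible Euler equations is generated by a sequence of weak solutions.
That is an Eulerian statement about limits of nonsmooth flows. Our
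realizations are smooth and no limit is taken. Periodic arrays of compactly
supported radial vortices are well known; see Crouseilles \& Faou [2013]. In
the compressible case we use the construction of Moser [1965].

\paragraph{Outline of the paper.}
Section \ref{review} recalls the GLM relations. Section \ref{converse} states
and proves the converse. Section \ref{alpha} treats the alpha models, and
section \ref{concl} discusses the scope of the results. Appendix \#1 contains
a standard convergence estimate.

\section{Brief review of GLM theory in label coordinates}\label{review}

\subsection{Flows, ensembles and means}

We work in $\mathbb R^d$, $d\ge2$, with coordinate vectors $e_j$. Angle
brackets denote the spatial average of a periodic function. The labels $a$
carry unit mass density.

A {\bf flow} is a smooth family of orientation-preserving diffeomorphisms
$g(a,t)=a+X_g(a,t)$, with $X_g$ periodic in $a$, that satisfies
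\begin{equation}\label{euler}
\partial_t^2g=-(\nabla h)\circ g\,,\qquad (D\circ g)\det\nabla g=1\,.
\end{equation}
For an {\bf incompressible} fluid, $D=1$ and $h$ is a periodic pressure. For a
{\bf barotropic} fluid, $h=h(D)$ is the specific enthalpy, a smooth function
on $(0,\infty)$ with $h'>0$. The momentum of a flow in label coordinates is
\[
V_g=(\nabla g)^T\partial_tg\,.
\]

An {\bf ensemble} is a random flow on $0\le t\le T$ such that all moments of
all the space-time norms $\|X_g\|_{C^s}$ are finite. Its realizations have a
common period $2\pi N$ in each coordinate, with $N$ an integer. An overbar
denotes the expectation. We set
\[
X=\overline{X_g}\,,\qquad V=\overline{V_g}\,,\qquad \bar g=a+X\,,
\]
and consider ensembles for which $X$ and $V$ have period $2\pi$.

When $\bar g(\cdot,t)$ is a diffeomorphism, the GLM fields at the mean
position $x=\bar g(a,t)$ are
\[
\bar u^L=\partial_t\bar g\,,\qquad \tilde D=\frac1{\det\nabla\bar g}\,,\qquad
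\xi=g-\bar g\,,\qquad u^\ell=\partial_t(g-\bar g)\,.
\]
The {\bf pseudomomentum} is $\pp=-\overline{u^\ell_j\nabla_x\xi^j}$. Since
$\bar\xi=0$, the chain rule gives
\begin{equation}\label{Vv}
V=(\nabla\bar g)^T(v\circ\bar g)\,,\qquad v=\bar u^L-\pp\,.
\end{equation}

\subsection{Two necessary conditions}

Every ensemble satisfies
\begin{align}
&\partial_tV\ \hbox{is the gradient of a periodic function},\tag{K}\\
&\av{\partial_t^2X}=0\,.\tag{M}
\end{align}
Indeed, (\ref{euler}) gives
$\partial_tV_g=\nabla(\frac12|\partial_tg|^2-h\circ g)$. Thus $\partial_tV_g$
has zero curl and zero spatial average, and so does its expectation. This is
(K). Also $\av{\partial_t^2g}=-\av{D\nabla h}=0$, because $D\nabla h$ is the
gradient of the pressure. This is (M).

By (\ref{Vv}), condition (K) is the EP form of the GLM motion equation,
\begin{equation}\label{EP}
(\partial_t+\bar u^L\cdot\nabla)v+v_j\nabla\bar u^{L\,j}+\nabla\pi=0\,,
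\end{equation}
for some periodic $\pi$. It is equivalent to Kelvin's theorem for $v$.
Condition (M) says that $\av{\tilde D\bar u^L}$ is constant in time.

\section{The converse of the EP Averaging Lemma}\label{converse}

\subsection{Statement of the converse}

By {\bf data} $(X,V,S)$ we mean two vector fields and a symmetric matrix field
that are smooth on $\mathbb R^d\times[0,T]$ and $2\pi$-periodic in $a$.

\begin{thm}[Converse EP Averaging Lemma]\label{T1}
Let the data satisfy {\rm(K)} and {\rm(M)}. In each of the three cases below
there is a $\lambda_0$ such that, for every $\lambda\ge\lambda_0$, some
ensemble has
\begin{equation}\label{goal}
\boxed{\ \overline{X_g}=X\,,\qquad \overline{V_g}=V\,,\qquad
\overline{(X_g-X)\otimes(X_g-X)}=S+\lambda\,\mathrm{Id}\,.\ }
\end{equation}
\begin{description}
\item[(a)] The fluid is incompressible, $T$ is arbitrary and $N$ is large
enough.
\item[(b)] The fluid is incompressible or barotropic, $N=1$, and the data are
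restricted to a short enough interval $[0,T_0]$.
\item[(c)] The fluid is barotropic with enthalpy $c^2h$, $T$ is arbitrary, and
$c$ and $N$ are large enough.
\end{description}
Up to relabeling and a Galilean transformation, each realization is a steady
parallel flow or a steady periodic array of columnar vortices.
\end{thm}

The application to alpha models needs two quantitative statements.

\begin{proposition}\label{P1}
Consider case {\rm(a)}.
\begin{description}
\item[(i)] If the data range over a bounded subset of $C^\infty$, then $N$ and
$\lambda_0$ may be chosen uniformly. For fixed $\lambda$, each moment of
$\|X_g\|_{C^s}$ is then uniformly bounded.
\item[(ii)] Let $T=1$. There are $s$ and $C$, depending only on $d$, such that
if the $C^s$ norm $\eta$ of the data is at most $1/C$, one may take $N=1$ and
$\lambda_0\le C\eta$. The moment bounds in {\rm(i)} hold for this choice too.
\end{description}
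\end{proposition}

Until the last step of the proof, all flows have period $2\pi$.

\subsection{Weighted ensembles and their responses}

The following operations take flows into flows.
\begin{itemize}
\item Relabeling, $g\mapsto g\circ\zeta$, where $\zeta$ is a volume-preserving
diffeomorphism and $\zeta-a$ is periodic. It takes $V_g$ to
$(\nabla\zeta)^TV_g\circ\zeta$.
\item A Galilean transformation, $g\mapsto g+q_0+tq_1$. It takes $V_g$ to
$V_g+q_1+\nabla(q_1\cdot X_g)$.
\item Reflection, $g\mapsto-g(-a,t)$, and scaling, $g\mapsto n^{-1}g(na,nt)$
for a positive integer $n$.
\end{itemize}

A {\bf weighted ensemble} $\W$ consists of a finite positive measure $P$ on a
parameter space, together with a flow $g$ and a complex weight $w$, $|w|=1$,
for each value of the parameter. Its {\bf mass} $|\W|$ is the total measure.
Its {\bf response} at the wavevector $k\in\mathbb Z^d$ is the triple of
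functions of time
\[
(\hat X_k,\hat V_k,\hat M_k)=
\Big\langle e^{-\I k\cdot a}\int w\,(X_g,\,V_g,\,X_g\otimes X_g)\,dP\Big\rangle.
\]
We add weighted ensembles by taking the disjoint union of their parameter
spaces. We multiply by a complex number by absorbing its modulus into $P$ and
its phase into $w$. The response is then linear, while the mass is additive
and scales with the modulus.

We call $\W$ {\bf stationary} if, for each $a$, the distribution of $g(a,t)$
under $P$ is independent of $t$. A family indexed by a wavevector $k$ and a
frequency $\omega$ is {\bf tame} if, for each $s$, the norms $\|X_g\|_{C^s}$
of its flows are bounded by a polynomial in $|k|+|\omega|$.

Below, $\sigma,\epsilon,\delta\in\{\pm1\}$, $\gamma\in[0,2\pi]$ and
$\theta\in[0,2\pi]^d$ denote uniformly distributed random variables. Each new
one is independent of all earlier parameters, and introducing it leaves the
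mass unchanged.

\begin{lemma}[Transfer between wavevectors]\label{L1}
Let $k,l\in\mathbb Z^d$ be linearly independent, and let $z$ be the vector in
their span with $z\cdot k=z\cdot l=1$. From any $\W$ one obtains a weighted
ensemble $\W'$ of the same mass with
\begin{equation}\label{transfer}
\hat X'_k=\I J\,\hat X_l\,,\qquad
\hat V'_k=\I J\,\big(\hat V_l+(z\cdot\hat V_l)(k-l)\big)\,.
\end{equation}
Here $J=J_1(1)\ne0$ is a value of the Bessel function. If $\W$ is stationary,
so is $\W'$.
\end{lemma}

\begin{proof}
Put $\varphi=(k-l)\cdot a$ and $\zeta(a)=a+z\cos\varphi$. Since
$z\cdot(k-l)=0$, this map preserves volume and has inverse $a-z\cos\varphi$.
Define
\[
g'(a,t)=g(\zeta(a)+\theta,t)-\theta\,,\qquad w'=w\,e^{-\I l\cdot\theta}.
\]
Averaging over $\theta$ selects the mode $l$. The weighted integrals of
$X_{g'}$ and $V_{g'}$ are therefore
\[
\hat X_l\,e^{\I l\cdot a}e^{\I\cos\varphi}
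\quad\hbox{and}\quad
\big(\hat V_l-(z\cdot\hat V_l)(k-l)\sin\varphi\big)
e^{\I l\cdot a}e^{\I\cos\varphi}.
\]
The coefficient of $e^{\I\varphi}$ in $e^{\I\cos\varphi}$ is $\I J$. The same
holds for $-\sin\varphi\,e^{\I\cos\varphi}=-\I\,\partial_\varphi
e^{\I\cos\varphi}$. This gives (\ref{transfer}). Stationarity is preserved
because $\zeta$ and $\theta$ are independent of time.
\end{proof}

We have $|z|=|k-l|/|k\wedge l|\le|k-l|$. The linear map
$y\mapsto y+(z\cdot y)(k-l)$ has inverse $y\mapsto y-(z\cdot y)(k-l)$, so both
maps are polynomially bounded.

Any two nonzero wavevectors are connected by two transfers, since one of
$e_1$, $e_2$, $e_1+e_2$ is parallel to neither. From now on we divide by
$\I J$ after each transfer. Thus $\hat X$ can be moved unchanged between any
two nonzero wavevectors, at the cost of a fixed factor $J^{-2}$ in mass.

\subsection{Columnar vortices produce every frequency}

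\begin{lemma}\label{L2}
There are constants $C_0$ and $U$, depending only on $d$ and the fluid, with
the following property. For all $k\ne0$, $\omega\in\mathbb R$ and $j$ there is
a stationary weighted ensemble with
\[
\hat X_k=e^{\I\omega t}e_j\,,\qquad \hat V_k=0\,,\qquad
|\W|\le C_0\,(1+|\omega|/U)\,.
\]
This family is tame. For an incompressible fluid $U=\infty$. Replacing $h$ by
$c^2h$ replaces $U$ by $cU$ and does not change $C_0$.
\end{lemma}

\begin{proof}
By permuting coordinates, we may take $j=2$. In the cell $[-\pi,\pi]^d$ put
$r=(x_1^2+x_2^2)^{1/2}$ and $x^\perp=(-x_2,x_1,0,\dots,0)$. Let $R(\psi)$ be
the rotation of $(x_1,x_2)$ through the angle $\psi$. Fix smooth functions of
$r$ as follows:
\begin{itemize}
\item $\Theta=1$ for $r\le1$ and $\Theta=0$ for $r\ge2$;
\item $\tilde\Theta=1$ for $r\le2$ and $\tilde\Theta=0$ for $r\ge3$;
\item $0\le b\le1$, $b\not\equiv0$, and $b$ has compact support in $0<r<1$.
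\end{itemize}

{\it The steady vortex.} For real $\nu$, the periodic extensions of
\[
u=\pm\nu\,\Theta\,x^\perp,\qquad
h=H-\nu^2\int_r^\infty\Theta(\rho)^2\rho\,d\rho
\]
form a steady solution. For an incompressible fluid, $\nu$ is unrestricted and
we put $\kappa(a)=a$.

For a barotropic fluid the second formula defines $D$. Since $h'(1)>0$, the
implicit function theorem provides, for small $|\nu|$, a constant $H(\nu)$
such that $\av D=1$. Solve $\Delta\phi=1-D$, and let $\kappa$ be the time-one
map of the vector field $\nabla\phi/(1+\tau(D-1))$, $0\le\tau\le1$. This field
transports the density $1+\tau(D-1)$, so $(D\circ\kappa)\det\nabla\kappa=1$.
The map $\kappa$ depends smoothly on $\nu$, is the identity at $\nu=0$, and
commutes with the reflection $x_2\mapsto-x_2$.

{\it The weighted ensemble.} Define
\[
g=\Phi\circ\kappa\,,\qquad
\Phi(x,t)=R\big(\epsilon\nu t\,\Theta+\gamma\tilde\Theta+\delta b\big)\,x\,,
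\qquad w=\delta\,e^{-\I\epsilon\gamma},
\]
with $\Phi-x$ extended periodically. A rotation through an angle that depends
only on $r$ preserves $D\,dx$. Hence $g$ is a flow of the steady vortex.
Wherever $\Theta\ne0$ we have $\tilde\Theta=1$, so the time dependence can be
absorbed into the uniform angle $\gamma$. The ensemble is therefore
stationary.

{\it Its response.} Off the support of $b$, the map $\Phi$ is independent of
$\delta$, and the weighted averages vanish. For $r<1$ we have
$\Phi=R(\epsilon\nu t+\gamma)\,y$ with $y=R(\delta b)x$. There
\[
(\nabla\Phi)^T\partial_t\Phi=\epsilon\nu\,(\nabla y)^Ty^\perp
\]
is independent of $\gamma$. Thus the weighted average of $V_g$ vanishes
everywhere.

Next, the average of $\delta\,R(\psi+\delta b)x$ over $\delta$ is
$\sin b\;R(\psi)x^\perp$. On the $(x_1,x_2)$ plane, the average of
$e^{-\I\epsilon\gamma}R(\epsilon\nu t+\gamma)$ over $\gamma$ and $\epsilon$ is
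$\frac12e^{\I\nu t}\,\mathrm{Id}$. Consequently
\[
\int wX_g\,dP=\tfrac12\,e^{\I\nu t}\,(x^\perp\sin b)\circ\kappa\,.
\]
The first component is odd in $a_2$, so the response at $e_1$ has the form
$\hat X_{e_1}=A(\nu)e^{\I\nu t}e_2$. When $\kappa$ is the identity,
\[
A=-\tfrac{\I}2\,\av{x_1\sin x_1\,\sin b}\ne0\,.
\]
For a barotropic fluid choose $U>0$ so that the construction is valid, with
$|A(\nu)|\ge\frac12|A(0)|$, for $|\nu|\le U$. The density $D$ for the pair
$(c^2h,c\nu)$ is the same as for $(h,\nu)$, which gives the stated dependence
on $c$.

{\it Scaling.} Let $n$ be the least positive integer with $|\omega|/n\le U$,
so that $n\le1+|\omega|/U$. Take $\nu=\omega/n$ and replace $g$ by
$n^{-1}g(na,nt)$. The response at $ne_1$ is then
$\hat X=n^{-1}A(\nu)e^{\I\omega t}e_2$, $\hat V=0$. Multiply by $n/A(\nu)$ and
transfer to $k$. All the parameters involved are polynomially bounded, so the
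family is tame.
\end{proof}

\subsection{Responses that require little mass}

The remaining responses can be produced with arbitrarily small mass, by using
a large amplitude $B$.

\begin{lemma}\label{L3}
For each $B\ge1$, the following responses are produced by tame families of
mass at most $\Pi(|k|+|\omega|)/B$, where the polynomial $\Pi$ does not depend
on $B$:
\begin{description}
\item[(i)] $(\hat X_k,\hat V_k)=(0,e_j)$, for every $k$;
\item[(ii)] $(\hat X_k,\hat V_k)=(e_j,0)$ and $(te_j,0)$, for $k\ne0$;
\item[(iii)] $(\hat X_k,\hat V_k)=(0,\I k\,e^{\I\omega t})$, for $k\ne0$;
\item[(iv)] $(\hat X_k,\hat V_k)=(0,0)$ with
$\hat M_k=e^{\I\omega t}(e_j\otimes e_m+e_m\otimes e_j)$, for every $k$.
\end{description}
The ensembles in {\rm(iv)} are stationary.
\end{lemma}

\begin{proof}
Parallel flows with $D=1$ and constant $h$ solve (\ref{euler}) for both types
of fluid, at any amplitude.

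(i) For $n=1,2$, take $g=a+\sigma Bt\cos(na_1)\,e_2$ with weight $\sigma$, and
multiply by $2/B$. The response at $ne_1$ is
\begin{equation}\label{shear}
(\hat X,\hat V)=(te_2,\,e_2)\,.
\end{equation}
Transfer it to $e_2$ in one step, for which $z=e_1/n+e_2$. The result is
$(te_2,\,2e_2-ne_1)$. The difference between the cases $n=1$ and $n=2$ is the
response $(0,e_1)$ at $e_2$.

Permuting coordinates gives $(0,e_j)$ at $e_m$ whenever $j\ne m$. Transferring
$(0,e_2)$ from $e_1$ to $e_2$ gives $(0,2e_2-e_1)$. So every response $(0,y)$
is available at $e_2$. Transfers act invertibly on $\hat V$, and (i) follows
for all $k\ne0$.

For $k=0$, take $g=a+(\sigma\cos a_1+Bt\sin a_1)\,e_2$ with weight $\sigma$.
The weighted averages of $X_g$ and $V_g$ are $\cos a_1\,e_2$ and
$-B\sin^2\!a_1\,e_1$. Hence $(\hat X_0,\hat V_0)=(0,-\frac12Be_1)$. Now
normalize and permute coordinates.

(ii) The relabeled state of rest $g=a+\sigma B\cos a_m\,e_j$, with $m\ne j$
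and weight $\sigma$, has response $(\frac12Be_j,0)$ at $e_m$. Normalize it and
transfer it to $k$. For $(te_j,0)$, transfer (\ref{shear}) to $k$ after a
permutation of coordinates, and cancel its $\hat V$ by (i).

(iii) Start from Lemma \ref{L2} with $j=1$. Replace $g$ by $g+\sigma Bt\,e_1$
and $w$ by $\sigma w$. Only terms that are odd in $\sigma$ survive. In $X_g$
this term is independent of $a$. In $V_g$ it is
$\sigma B(e_1+\nabla X_g^1)$. The response at $k$ is thus
$(0,B\,\I k\,e^{\I\omega t})$.

(iv) For $k\ne0$, start from Lemma \ref{L2}. Replace $g$ by $g+\sigma Be_m$
and $w$ by $\sigma w$. Then $\hat X_k=\hat V_k=0$, and
$\hat M_k=Be^{\I\omega t}(e_j\otimes e_m+e_m\otimes e_j)$.

For $k=0$, choose $n\ne m$ and start from Lemma \ref{L2} at the wavevector
$e_n$. Put
\[
g'(a,t)=g(a+\sigma B\cos a_n\,e_m+\theta,\,t)-\theta\,,\qquad
w'=\sigma w\,e^{-\I\theta_n}.
\]
Averaging over $\theta$ selects the mode $e_n$, which is unaffected by the
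shift along $e_m$. After averaging over $\sigma$, the weighted integrals of
$X_{g'}$ and $V_{g'}$ vanish. That of $X_{g'}\otimes X_{g'}$ equals
\[
B\cos a_n\,e^{\I a_n}e^{\I\omega t}(e_j\otimes e_m+e_m\otimes e_j)\,,
\]
and $\av{\cos a_n\,e^{\I a_n}}=\frac12$. Both constructions preserve
stationarity.
\end{proof}

\subsection{From complex weights to probabilities}

\begin{lemma}\label{L4}
Given $\W$ and $k$, there is a positive measure $\mu$ on flows, of mass at
most $3|\W|$, such that
\[
\int(X_g,\,V_g,\,X_g\otimes X_g)\,d\mu
=\mathrm{Re}\big[(\hat X_k,\hat V_k,\hat M_k)\,e^{\I k\cdot a}\big]
+\big(0,\,0,\,K(t)\big)\,,
\]
where $K(t)=2\av{\int X_g\otimes X_g\,dP}$. If $\W$ is stationary, $K$ is a
constant matrix.
\end{lemma}

\begin{proof}
Let $g^\theta(a,t)=g(a+\theta,t)-\theta$, and let $d\theta$ be the uniform
probability measure. Give the flows $g^\theta$ the nonnegative measure
\[
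\big(1+\mathrm{Re}(w\,e^{-\I k\cdot\theta})\big)\,dP\,d\theta\,,
\]
and give their reflections the measure $dP\,d\theta$. The term containing $w$
produces the mode $k$. The other two terms produce spatial averages. These
cancel for $X_g$ and $V_g$, which change sign under reflection, and they add
for $X_g\otimes X_g$.
\end{proof}

\subsection{Proof of Theorem \ref{T1} and Proposition \ref{P1}}

\paragraph{Step 1: Reduction.}
By (M), $\av X=q_0+tq_1$. Replace $X$ by $X-q_0-tq_1$ and $V$ by
$V-q_1-\nabla(q_1\cdot X)$. This preserves (K), and a Galilean transformation
of the ensemble undoes it. So we may assume $\av X=0$. By (K),
\[
V=V_0(a)+\nabla\Psi(a,t)\,,\qquad \av\Psi=0\,.
\]
We also write $X=X_0(a)+tX_1(a)+Y(a,t)$. The zero-average fields $X_0$ and
$X_1$ will be chosen in Step 4.

Fix a linear operator that extends functions of $t/T\in[0,1]$ to functions of
period $2$ and is bounded in every $C^s$ (Seeley [1964], followed by a
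cutoff). Smooth functions of $(a,t)$ then have Fourier series in
$e^{\I(k\cdot a+\omega t)}$, $\omega\in(\pi/T)\mathbb Z$, with rapidly
decreasing coefficients. A real function is the sum of the real parts of its
Fourier terms.

Let $Y_{k\omega}$ be the coefficients of $Y$, and let $|\cdot|_1$ denote the
sum of the moduli of the components. In Steps 2 and 3 we assume
\begin{equation}\label{small}
3C_0\sum_{k,\omega}\big(1+|\omega|/U\big)\,|Y_{k\omega}|_1\le\tfrac12\,.
\end{equation}

\paragraph{Step 2: Mean motion and momentum.}
Produce each Fourier term of $Y$ by Lemma \ref{L2}. Produce each term of
$V_0$, $X_0$, $tX_1$ and $\nabla\Psi$ by Lemma \ref{L3}(i)--(iii). Apply Lemma
\ref{L4} to each of these weighted ensembles, and let $\mu_1$ be the sum of
the resulting measures.

The terms of $Y$ contribute mass at most $\frac12$, by (\ref{small}). The
others contribute $O(1/B)$, and we fix $B$ so that this is at most $\frac14$.
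The masses decrease rapidly in $(k,\omega)$ and the families are tame. Hence
every power of every norm $\|X_g\|_{C^s}$ is $\mu_1$-integrable, and
\[
\int X_g\,d\mu_1=X\,,\qquad \int V_g\,d\mu_1=V\,.
\]
For the same reason, $M_1=\int X_g\otimes X_g\,d\mu_1$ is smooth.

\paragraph{Step 3: Covariance.}
Let $F=S+X\otimes X-M_1$. Produce its Fourier terms by Lemmas \ref{L3}(iv) and
\ref{L4}. Use a new value of $B$, so large that the sum $\mu_2$ of the
resulting measures has mass at most $\frac14$. This measure contributes
nothing to $X$ or $V$. By stationarity,
\[
\int X_g\otimes X_g\,d\mu_2=F+K
\]
for a {\it constant} nonnegative matrix $K$.

Complete $\mu_1+\mu_2$ to a probability measure by placing the remaining mass
on the state of rest $g=a$. This ensemble has means $X$ and $V$, and
covariance $S+K$. For $\lambda\ge\lambda_0:=\|K\|$, add to $g$ an independent
constant Gaussian vector with mean zero and covariance
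$\lambda\,\mathrm{Id}-K$. This does not change $V_g$, and it gives
(\ref{goal}) with $N=1$.

\paragraph{Step 4: The condition (\ref{small}).}
In case (b), take $X_0=X(\cdot,0)$ and $X_1=\partial_tX(\cdot,0)$, and work on
$[0,T_0]$. As a function of $a$ and $t/T_0$, the remainder $Y$ is $O(T_0^2)$
in every $C^s$. The frequencies are multiples of $\pi/T_0$. So the left side
of (\ref{small}) is $O(T_0^2+T_0/U)$, and (\ref{small}) holds for small $T_0$.

In cases (a) and (c), take $X_0=X_1=0$ and pass to the data
\[
\big(N^{-1}X,\ N^{-1}V,\ N^{-2}S\big)(Na,t)\,.
\]
Suppose that flows $g$ with enthalpy $(c/N)^2h$ realize these data. Then the
flows $Ng(a/N,t)$ have enthalpy $c^2h$ and period $2\pi N$, and they realize
the original data, with $\lambda$ multiplied by $N^2$. The same holds for
incompressible flows. For the rescaled problem, the left side of (\ref{small})
is
\[
3C_0\sum_{k,\omega}\Big(\frac1N+\frac{|\omega|}{cU}\Big)|X_{k\omega}|_1\,,
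\]
where $X_{k\omega}$ are the coefficients of the original $X$. This is at most
$\frac12$ when $N$ and $c$ are large. In case (a) the term containing $U$ is
absent. Theorem \ref{T1} is proved.

\paragraph{Step 5: Uniformity.}
The choices of $N$ and of the two amplitudes $B$, and each moment bound,
depend only on bounds for finitely many $C^s$ norms of the data. This proves
Proposition \ref{P1}(i).

For (ii), take $N=1$, $X_0=X_1=0$, and $B=1$ in both steps. By tameness, there
is an $s'$ such that the mass of $\mu_2$ and $\|K\|$ are at most
$C\|F\|_{C^{s'}}$. By tameness again, there is an $s\ge s'$ such that the mass
of $\mu_1$ and $\|M_1\|_{C^{s'}}$ are at most $C\eta$. Thus
$\|F\|_{C^{s'}}\le C\eta$ for $\eta\le1$. The total mass and $\lambda_0$ are
both $O(\eta)$, so the construction succeeds when $\eta$ is small. \qed

\subsection{Consequences in Eulerian variables}

\begin{corollary}\label{C1}
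Let $u$, $v$, $\pi$ and $D>0$ be smooth and $2\pi$-periodic on $[0,T]$, with
$\av D=1$ and
\[
\partial_tD+\mathrm{div}(Du)=0\,,\qquad
(\partial_t+u\cdot\nabla)v+v_j\nabla u^j+\nabla\pi=0\,.
\]
In each case of Theorem \ref{T1}, an ensemble with $\bar u^L=u$, $\tilde D=D$
and $\pp=u-v$ exists if and only if $\av{Du}$ is constant on the time interval
in question. Its covariance may be taken constant and isotropic.
\end{corollary}

\begin{proof}
Necessity is (M). For sufficiency, use Moser's construction, as in Lemma
\ref{L2}, to choose $\bar g(\cdot,0)$ with
$(D\circ\bar g)\det\nabla\bar g=1$. Transport $\bar g$ by $u$, and define $V$
by (\ref{Vv}). Then (K) and (M) hold, and Theorem \ref{T1} applies with $S=0$.
\end{proof}

\paragraph{Remarks.}
\begin{itemize}
\item Condition (M) can always be restored by subtracting $\av X(t)$ from $X$.
So every smooth periodic solution of a model with the Kelvin form (\ref{EP})
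is an exact mean, up to a spatially uniform translation. This includes the
incompressible $g\ell m$ equations, although the ensemble need not have the
statistics that were used to define $v$.
\item Apply Theorem \ref{T1}(a), with a common $N$ and $\lambda$, to two sets
of data that agree only for $t\le T/2$. The resulting ensembles have the same
history of $\bar u^L$, $\tilde D$, $\pp$ and $\overline{\xi\otimes\xi}$, but
different futures. Hence no deterministic closure in terms of these
quantities, even one that is nonlocal and has memory, is valid for all
ensembles.
\end{itemize}

\section{Alpha models}\label{alpha}

\subsection{Euler-alpha as an exact Lagrangian mean}

The Euler-alpha equations are
\begin{equation}\label{Ea}
(\partial_t+u\cdot\nabla)v+v_j\nabla u^j+\nabla\pi=0\,,\qquad
v=u-\alpha^2\Delta u\,,\qquad \mathrm{div}\,u=0\,.
\end{equation}
They conserve $\av u=\av v$, because $\av{v_j\nabla u^j}=0$. By Corollary
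\ref{C1}, every smooth periodic solution is an exact GLM mean, for any
$\alpha$ and on any compact interval of existence. We now show that the
fluctuations can also be given the size that the model assigns to them.

\begin{thm}[Exact realization of Euler-alpha]\label{T2}
Let $u^E$ be a smooth $2\pi$-periodic solution of the incompressible Euler
equations on $[0,T]$. There are $\alpha_0$, $\lambda$ and $N$ such that the
following holds for $0<\alpha\le\alpha_0$. The solution $u$ of {\rm(\ref{Ea})}
with $u(\cdot,0)=u^E(\cdot,0)$ exists on $[0,T]$, and there is an ensemble of
incompressible Euler flows with
\begin{equation}\label{exact}
\boxed{\ \bar u^L=u\,,\qquad \tilde D=1\,,\qquad \pp=\alpha^2\Delta u\,,\qquad
\overline{\xi\otimes\xi}=\lambda\alpha^2\,\mathrm{Id}\,.\ }
\end{equation}
For every $s$, it satisfies $\overline{\|\xi\|_{C^s}^2}\le C_s\alpha^2$, with
$C_s$ independent of $\alpha$.

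On a shorter interval $[0,T_0]$, independent of $\alpha$, one may take $N=1$
and $\lambda=1$.

The order $\alpha$ is optimal unless $u^E$ is uniform, since every ensemble
with $\pp=\alpha^2\Delta u$ satisfies
\[
\overline{|u^\ell|^2}+\overline{|\nabla\xi|^2}\ge2\alpha^2|\Delta u|\,.
\]
\end{thm}

\begin{proof}
Let $g^E=a+X^E$ and $\bar g=a+X^\alpha$ be the flow maps of $u^E$ and $u$,
both starting from the identity. Put $V^E=V_{g^E}$ and
$V^\alpha=(\nabla\bar g)^Tv\circ\bar g$. By Lemma \ref{LA} in Appendix \#1,
the solution $u$ exists for $\alpha\le\alpha_0\le1$, and the fields
\[
Z=\alpha^{-2}(X^\alpha-X^E)\,,\qquad Z'=\alpha^{-2}(V^\alpha-V^E)
\]
are bounded in $C^\infty$, uniformly in $\alpha$. Conditions (K) and (M) are
linear, and they hold for both $(X^E,V^E)$ and $(X^\alpha,V^\alpha)$. They
therefore hold for the data
\[
X^*=X^E+Z\,,\qquad V^*=V^E+Z'\,,\qquad S^*=-(1-\alpha^2)\,Z\otimes Z\,.
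\]
Theorem \ref{T1}(a) and Proposition \ref{P1}(i) provide an ensemble $g^*$ for
these data. Its $N$, $\lambda$ and moment bounds are independent of $\alpha$.

Let $g=g^E$ with probability $1-\alpha^2$, and let $g=g^*$ with probability
$\alpha^2$. The means are
\[
X^E+\alpha^2Z=X^\alpha\,,\qquad V^E+\alpha^2Z'=V^\alpha\,.
\]
This gives the first three relations in (\ref{exact}). The displacement
$g-\bar g$ equals $-\alpha^2Z$ on the first event, and
$(X_{g^*}-X^*)+(1-\alpha^2)Z$ on the second. Its covariance is
\[
(1-\alpha^2)\alpha^4\,Z\otimes Z
+\alpha^2\big(S^*+\lambda\,\mathrm{Id}+(1-\alpha^2)^2Z\otimes Z\big)
=\lambda\alpha^2\,\mathrm{Id}\,.
\]
The same decomposition gives
$\overline{\|g-\bar g\|^2_{C^s}}\le C_s\alpha^2$. The bound for $\xi$ follows,
because the derivatives of $\bar g^{-1}$ are bounded uniformly in $\alpha$.

For the statement on $[0,T_0]$, use the invariance of the incompressible
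equations under the change of time $t=T_0\tau$. The data become
$(X^*,\,T_0V^*,\,S^*)(a,T_0\tau)$, $0\le\tau\le1$. Since $X^*$ and $S^*$
vanish at $t=0$, these data are $O(T_0)$ in each $C^s$, uniformly in $\alpha$.
Proposition \ref{P1}(ii) gives $N=1$ and $\lambda_0\le1$ for small $T_0$.

The last assertion follows from
$|\pp|\le\overline{|u^\ell|\,|\nabla\xi|}$.
\end{proof}

\paragraph{Remarks.}
\begin{itemize}
\item For $\lambda=1$, the length in the Helmholtz operator is exactly the
standard deviation of each component of $\xi$. This is the interpretation of
$\alpha$ proposed in Holm [2001].
\item The mean map in Theorem \ref{T2} preserves volume. It is therefore also
the volume-preserving map nearest in mean square to the ensemble, which is the
mean used by Minz, Baker \& Vanneste [2026].
\item Each realization conserves energy, and (\ref{Ea}) conserves
$\av{|u|^2+\alpha^2|\nabla u|^2}$. Hence
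$\av{\overline{|u^\ell|^2}}=\alpha^2\av{|\nabla u|^2}+\mathrm{const}$. Along
the solution, the averaged Lagrangian thus equals the alpha Lagrangian plus a
constant.
\end{itemize}

\subsection{Barotropic alpha models}

Let $e(D)$ be the specific internal energy, so that $h=(De)'$. For constant
$\alpha$ and $\chi\in\{0,1\}$, consider
\[
\ell_\chi=\int\Big[\tfrac12D|u|^2-De(D)
+\tfrac{\alpha^2}2\Big(D|\nabla u|^2+\chi\,\nabla|u|^2\cdot\nabla D
-h'(D)|\nabla D|^2\Big)\Big]dx\,.
\]
The compressible alpha model of Holm [2001] is the case $\chi=1$. The term
multiplied by $\chi$ breaks Galilean invariance. The EP equations are the
continuity equation together with
\begin{gather}
(\partial_t+u\cdot\nabla)v+v_j\nabla u^j
=\nabla\frac{\delta\ell_\chi}{\delta D}\,,\label{baro}\\
Dv=\frac{\delta\ell_\chi}{\delta u}
=Du-\alpha^2\big(\mathrm{div}(D\nabla u)+\chi\,u\,\Delta D\big)\,.\nonumber
\end{gather}
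Holm introduced $u$ and $D$ as Eulerian means, and then matched (\ref{baro})
with the GLM motion equation. The next result decides when that match is
exact.

\begin{thm}\label{T3}
Let $(u,D)$ be a smooth $2\pi$-periodic solution of this system, with $D>0$
and $\av D=1$. Call it realizable if, on some initial time interval, an
ensemble of barotropic Euler flows has $\bar u^L=u$, $\tilde D=D$ and
$\pp=u-v$.
\begin{description}
\item[(i)] For $\chi=0$, every such solution is realizable, with $N=1$.
\item[(ii)] For $\chi=1$, the solution is realizable if and only if
$\av{u\,\Delta D}$ is constant on some initial interval. For all small enough
$\alpha>0$, no solution with the initial data
\begin{equation}\label{ex}
u=\sin x_1\,e_1\,,\qquad D=1+\tfrac12\sin2x_1
\end{equation}
is realizable.
\end{description}
\end{thm}

\begin{proof}
Since $\ell_\chi$ is invariant under translations, the total momentum
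\[
\av{Dv}=\av{Du}-\chi\,\alpha^2\av{u\,\Delta D}
\]
is conserved. Corollary \ref{C1}, in case (b), now gives (i) and the criterion
in (ii).

For the example, write $Dv=\mathcal Ou$, and evaluate everything at $t=0$. Put
$f=\partial_tu+u\cdot\nabla u+\nabla h(D)$. For $\alpha=0$, equation
(\ref{baro}) reduces to $Df=0$. In general it has the form
$\mathcal Of=\alpha^2G$, where $G$ is determined by (\ref{ex}) and is bounded
as $\alpha\to0$. For small $\alpha$,
\[
\av{f\cdot\mathcal Of}
=\av{(D-\alpha^2\Delta D)|f|^2+\alpha^2D|\nabla f|^2}\ge\tfrac14\av{|f|^2}\,.
\]
Thus $f=O(\alpha^2)$ in $L^2$. Let the subscript $x$ denote
$\partial/\partial x_1$, and write $u$ for its first component. Integration by
parts gives
\begin{align*}
\frac d{dt}\av{u\,\Delta D}
&=-\av{(uu_x+h'(D)D_x)D_{xx}}-\av{u_{xx}(Du)_x}+O(\alpha^2)\\
&=\tfrac32\av{D_xu_x^2}+\tfrac12\av{h''(D)D_x^3}+O(\alpha^2)\,.
\end{align*}
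The first term equals $\frac32\av{\cos2x_1\cos^2x_1}=\frac38$. The second
vanishes, because $x_1\mapsto\frac\pi2-x_1$ preserves $D$ and reverses $D_x$.
So $\av{u\,\Delta D}$ is not constant.
\end{proof}

The obstruction for $\chi=1$ is an acceleration of the center of mass. It is
the only obstruction, by the first remark after Corollary \ref{C1}.

\section{Conclusions}\label{concl}

\paragraph{Summary remarks.}
\begin{itemize}
\item {\bf An equivalence.} The EP Averaging Lemma shows that a Lagrangian
mean satisfies an equation of EP form. In the settings of Theorem \ref{T1},
that equation and conservation of total momentum characterize Lagrangian
means.

\item {\bf An exact bridge.} The Euler-alpha motion equation, its
pseudomomentum and its isotropic covariance hold together, with no error term,
for an ensemble of smooth Euler solutions.

\item {\bf Nature of the ensembles.} The ensembles of Theorem \ref{T2} are
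small in mean square because their large fluctuations are rare. We do not
claim that every realization is close to the mean, or that these ensembles
occur in turbulence. They have $\xi\ne0$ initially, and $\xi$ is not constant
along mean trajectories. Both features are forced, since either $\xi=0$ or
$u^\ell=0$ would give $\pp=0$.

\item {\bf Selecting a closure.} Other closures with a Kelvin theorem are
realizable too. An argument that singles out Euler-alpha must therefore use
information about the ensemble beyond the Euler equations and the isotropy and
homogeneity of $\overline{\xi\otimes\xi}$.

\item {\bf Open questions.} We do not know whether $N=1$ and $\lambda=1$ can
be achieved for arbitrary $T$, or whether $|\xi|\le C\alpha$ can hold in every
realization. Entropy and magnetic fields restrict relabeling, and our
construction does not cover them.
\end{itemize}

\section*{References}

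\begin{description}
\item Andrews, D. G. \& McIntyre, M. E. [1978]
An exact theory of nonlinear waves on a Lagrangian-mean flow.
{\it J. Fluid Mech.} {\bf 89}, 609--646.

\item Bhat, H. S., Fetecau, R. C., Marsden, J. E., Mohseni, K. \& West, M.
[2005] Lagrangian averaging for compressible fluids.
{\it Multiscale Model. Simul.} {\bf 3}, 818--837.

\item Crouseilles, N. \& Faou, E. [2013]
Quasi-periodic solutions of the 2D Euler equation.
{\it Asymptot. Anal.} {\bf 81}, 31--34.

\item Gilbert, A. D. \& Vanneste, J. [2018]
Geometric generalised Lagrangian-mean theories.
{\it J. Fluid Mech.} {\bf 839}, 95--134.

\item Gilbert, A. D. \& Vanneste, J. [2025]
Geometric approaches to Lagrangian averaging.
{\it Annu. Rev. Fluid Mech.} {\bf 57}; arXiv:2405.04394.

\item Holm, D. D. [2001]
Averaged Lagrangians and the mean dynamical effects of fluctuations in
continuum mechanics. arXiv:nlin/0103035. Revised version:
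{\it Physica D} {\bf 170} (2002), 253--286.

\item Holm, D. D. [2002]
Variational principles for Lagrangian averaged fluid dynamics.
{\it J. Phys. A} {\bf 35}; arXiv:nlin/0103043.

\item Holm, D. D., Marsden, J. E. \& Ratiu, T. S. [1998]
The Euler--Poincar\'e equations and semidirect products with applications to
continuum theories. {\it Adv. Math.} {\bf 137}, 1--81.

\item Linshiz, J. S. \& Titi, E. S. [2010]
On the convergence rate of the Euler-$\alpha$, an inviscid second-grade
complex fluid, model to the Euler equations.
{\it J. Stat. Phys.} {\bf 138}, 305--332.

\item Marsden, J. E. \& Shkoller, S. [2003]
The anisotropic Lagrangian averaged Euler and Navier--Stokes equations.
{\it Arch. Ration. Mech. Anal.} {\bf 166}, 27--46.

\item Minz, A., Baker, L. E. \& Vanneste, J. [2026]
Volume-preserving Lagrangian averaging using polar factorization.
arXiv:2608.16862.

\item Moser, J. [1965]
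On the volume elements on a manifold.
{\it Trans. Amer. Math. Soc.} {\bf 120}, 286--294.

\item Oliver, M. [2017]
Lagrangian averaging with geodesic mean.
{\it Proc. R. Soc. A} {\bf 473}, 20170558.

\item Oliver, M. \& Vasylkevych, S. [2019]
Geodesic motion on groups of diffeomorphisms with $H^1$ metric as geometric
generalised Lagrangian mean theory.
{\it Geophys. Astrophys. Fluid Dyn.} {\bf 113}; arXiv:1810.01377.

\item Seeley, R. T. [1964]
Extension of $C^\infty$ functions defined in a half space.
{\it Proc. Amer. Math. Soc.} {\bf 15}, 625--626.

\item Soward, A. M. \& Roberts, P. H. [2008]
On the derivation of the Navier--Stokes-alpha equations from Hamilton's
principle. {\it J. Fluid Mech.} {\bf 604}, 297--323.

\item Sz\'ekelyhidi, L., Jr. \& Wiedemann, E. [2012]
Young measures generated by ideal incompressible fluid flows.
{\it Arch. Ration. Mech. Anal.} {\bf 206}, 333--366.
\end{description}

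\section{Appendix \#1: Convergence of Euler-alpha to Euler}

Linshiz \& Titi [2010] proved convergence results of the following type in the
whole space. We include the periodic argument.

\begin{lemma}\label{LA}
In the setting of Theorem \ref{T2}, the solution $u$ exists on $[0,T]$ for
small $\alpha$. The differences $u-u^E$, $v-u^E$, $X^\alpha-X^E$ and
$V^\alpha-V^E$ are $O(\alpha^2)$ in every space-time $C^s$ norm.
\end{lemma}

\begin{proof}
Let $\Omega$ and $\Omega^E$ be the vorticity two-forms of $v$ and $u^E$, and
let $y=\Omega-\Omega^E$. With $\pounds$ denoting the Lie derivative,
\[
\partial_ty+\pounds_uy=-\pounds_{u-u^E}\,\Omega^E,\qquad
u-u^E=(1-\alpha^2\Delta)^{-1}\big(v-u^E+\alpha^2\Delta u^E\big)\,.
\]
The field $v-u^E$ has zero divergence and zero average. The operator
$(1-\alpha^2\Delta)^{-1}$ has norm one on each Sobolev space. Writing
$\|\cdot\|_s$ for the $H^s$ norm, we obtain
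\[
\|u-u^E\|_{s+1}+\|v-u^E\|_{s+1}\le C_s\big(\|y\|_s+\alpha^2\big)\,,
\]
uniformly in $\alpha\le1$. Since $u$ is one derivative smoother than $\Omega$,
local existence and continuation in $H^s$ follow as for the Euler equations.

Fix an integer $s_0>d/2+1$. For integers $s\ge s_0$, the usual product and
commutator estimates give
\[
\frac d{dt}\|y\|_s\le C_s\big(1+\|y\|_{s_0}\big)\|y\|_s+C_s\alpha^2,\qquad
\|y(0)\|_s\le C_s\alpha^2.
\]
Take $s=s_0$ first. For small $\alpha$, Gronwall's inequality keeps
$\|y\|_{s_0}$ below $1$ on $[0,T]$, so the solution exists there. Gronwall's
inequality then gives $\|y\|_s\le C_s\alpha^2$ for every $s$.

The time derivatives are bounded inductively from the equation for $y$.
Finally, Gronwall's inequality for the two flow maps and their derivatives
gives the bounds for $X^\alpha-X^E$ and $V^\alpha-V^E$.
\end{proof}

\end{document}
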